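\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}_{\vec p}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Polyhedral multilinear multipliers]{Characterization of polyhedral multilinear multipliers in terms of their ridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every convex polyhedron is a linear Fourier multiplier, and every half-space is now known to be a bilinear one. We show that for multilinear operators the faces of codimension two carry a further obstruction. For $m$-linear operators built from $m$ independent groups of translations, we determine this obstruction exactly, for all $m$ and in all dimensions. For classical bilinear multipliers we determine it apart from one explicit configuration. If $n\ge2$, almost every rotation of any polytope in $(\rn)^m$ fails all H\"older-type estimates. Finally, bilinear Fourier sums over any polytope of size $R$ in $\rn\times\rn$ have norm $O((\log R)^{n/2})$ from $L^4\times L^4$ to $L^2$, and this is sharp for even $n$.
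\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge2$ and let $\sigma$ be a bounded function on $(\rn)^m$. For Schwartz functions $f_1,\dots,f_m$ on $\rn$ set
\[
T_\sigma(f_1,\dots,f_m)(x):=\int_{(\rn)^m}\sigma(\vec\xi\,)\Big(\prod_{i=1}^m\wh{f_i}(\xi_i)\Big)e^{2\pi i x\cdot(\xi_1+\dots+\xi_m)}\,d\vec\xi .
\]
Exponents will always satisfy $0<p_i\le\infty$ and $1/p=1/p_1+\dots+1/p_m$. We write $\sigma\in\MM$ if
\begin{equation}\label{bound}
\Vert T_\sigma(f_1,\dots,f_m)\Vert_{L^p}\lesssim\prod_{i=1}^m\Vert f_i\Vert_{L^{p_i}} .
\end{equation}

Grafakos and Park \cite{GP} found the exact amount of $L^r$-based product Sobolev regularity, $1<r\le2$, that guarantees \eqref{bound}, with Hardy spaces in the domain when $p_i\le1$. That amount forces $\sigma$ to be continuous away from the origin. For symbols with jumps, boundedness depends on the geometry of the jump set. In the linear theory the basic obstruction is curvature. The ball is not an $L^p$ multiplier for $p\ne2$ in dimensions two and higher \cite{Fe}, whereas every convex polyhedron is one for $1<p<\infty$, by the theorem of M. Riesz.

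In the bilinear theory with $n=1$, polygons are covered by the theorem of Lacey and Thiele \cite{LT}, and the disc was treated by Grafakos and Li \cite{GL}. For $n\ge2$ curvature is again an obstruction; see Diestel and Grafakos \cite{DG} and Gautam \cite{Ga}. A general half-space in $\rn\times\rn$ corresponds to the triangular Hilbert transform. This operator was recently estimated by OpenAI \cite{OA} for $p_1=p_2=3$, and then by Li, Liu, Wang, and Wu in the following range.

\begin{known}[{\cite[Theorem B]{LLWW}}]\label{A}
Let $1<p_1,p_2,p<\infty$. Uniformly in $0<\epsilon<L<\infty$,
\[
\Big\Vert\int_{\epsilon<|t|<L}F(x+t,y)G(x,y+t)\frac{dt}{t}\Big\Vert_{L^p(\rr^2)}\lesssim\Vert F\Vert_{L^{p_1}(\rr^2)}\Vert G\Vert_{L^{p_2}(\rr^2)} .
\]
\end{known}

The class $\MM$ is not closed under products, so one cannot pass from half-spaces to polyhedra. This was discovered by Muscalu, Pipher, Tao, and Thiele.

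\begin{known}[{\cite[Theorem 7.1]{MPTT}}]\label{B}
The operator
\[
\textup{p.v.}\int_{\rr^2}f(x-s,y-t)g(x+s,y+t)\frac{ds}{s}\frac{dt}{t}
\]
satisfies no estimate of the form \eqref{bound}.
\end{known}

Muscalu \cite{Mu} obtained a similar conclusion for products of two generic sign functions when $n=1$ and $m\ge4$. On the other hand, the wedge $\xi_1\le\xi_2\le\xi_3$ is a trilinear multiplier \cite{MTT}. This paper asks which polyhedra are multipliers.

A \emph{polyhedron} is an intersection of finitely many closed half-spaces with nonempty interior, and a \emph{polytope} is a bounded polyhedron. A \emph{ridge} is a face of codimension two. It lies in exactly two facets, whose normals we denote by $\nu=(\nu_1,\dots,\nu_m)$ and $\nu'=(\nu'_1,\dots,\nu'_m)$, with $\nu_i,\nu_i'\in\rn$. We call a ridge
\begin{itemize}
\item \emph{coordinate} if it lies in a hyperplane $v\cdot\xi_i=c$;
\item \emph{flat} if it is coordinate or lies in a hyperplane $v\cdot(\xi_1+\dots+\xi_m)=c$;
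\item \emph{disjoint} if there is no $i$ for which both $\nu_i$ and $\nu_i'$ are nonzero.
\end{itemize}
When $m=2$ we call a ridge \emph{split} if
\begin{equation}\label{split}
(\nu_1,\nu_2)=(u,\alpha u),\qquad(\nu_1',\nu_2')=(u',\beta u'),
\end{equation}
where $u,u'$ are linearly independent and the numbers $0,1,\alpha,\beta$ are distinct.

Our first result concerns bilinear multipliers.

\begin{theorem}\label{main1}
Let $P\subset\rn\times\rn$ be a polyhedron without split ridges. The following are equivalent.
\begin{enumerate}
\item[(i)] $\chi_P\in\MM$ for some $0<p_1,p_2\le\infty$.
\item[(ii)] $\chi_P\in\MM$ whenever $1<p_1,p_2,p<\infty$.
\item[(iii)] Every ridge of $P$ is flat.
\end{enumerate}
\end{theorem}

For $n=1$ the ridges are points and (iii) always holds. The $\ell^1$ ball satisfies (iii) in every dimension, because the normals of adjacent facets differ in one coordinate.

No exception is needed when each function is translated in its own group of variables. Let $\wt P\subset(\rr^{mn})^m$ consist of all $(\zeta_1,\dots,\zeta_m)$ with $(\zeta_{11},\dots,\zeta_{mm})\in P$, where $\zeta_{ii}\in\rn$ is the $i$th block of $\zeta_i$. Formally,
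\[
T_{\chi_{\wt P}}(F_1,\dots,F_m)(x)=\int_{(\rn)^m}\chi_P^{\vee}(\vec y\,)\prod_{i=1}^mF_i(x_1,\dots,x_i-y_i,\dots,x_m)\,d\vec y .
\]
This is the model operator for $m$ commuting actions of $\rn$, and it is the setting of the twisted paraproduct \cite{Ko}. If $P$ is a half-space, it is essentially a simplex Hilbert transform.

\begin{theorem}\label{main2}
Let $m\ge2$, $n\ge1$, $1<p_1,\dots,p_m<\infty$, and let $P\subset(\rn)^m$ be a polyhedron. Then $\chi_{\wt P}\in\MM$ if and only if
\begin{enumerate}
\item[(a)] $\chi_{\wt H}\in\MM$ for every half-space $H$ that defines a facet of $P$, and
\item[(b)] every ridge of $P$ is coordinate or disjoint.
\end{enumerate}
Condition \textup{(a)} always holds if $p>1$ and each facet involves at most two of the variables $\xi_i$. In particular it holds if $p>1$ and $m=2$.
\end{theorem}

For example, the wedge $\xi_1\le\xi_2\le\xi_3$ violates (b). Thus the theorem of \cite{MTT} has no analogue for three independent translations.

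For classical multipliers of any degree, failure is the typical behavior.

\begin{theorem}\label{main3}
Suppose that $m,n\ge2$, or that $n=1$ and $m\ge4$. Let $P\subset(\rn)^m$ be a polytope. For almost every $\rho\in SO(mn)$, the function $\chi_{\rho P}$ belongs to no class $\MM$.
\end{theorem}

The case $n=1$ is essentially the result of \cite{Mu}.

Our last theorem measures how large the failure can be. For a polytope $P\subset\rn\times\rn$ and functions $f,g$ on $\TT^n$, define
\[
S_P(f,g)(x):=\sum_{(k,l)\in P\cap\zz^{2n}}\wh f(k)\wh g(l)e^{2\pi i(k+l)\cdot x}.
\]
For dilates of a polytope by $R$, the $L^1$ norm of the kernel is of order $(\log R)^{2n}$. The operator norm is much smaller.

\begin{theorem}\label{main4}
Let $R\ge2$ and let $P\subset[-R,R]^{2n}$ be a polytope with at most $N$ facets. Then
\begin{equation}\label{upper}
\Vert S_P\Vert_{L^4\times L^4\to L^2}\lesssim_{n,N}(\log R)^{n/2}.
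\end{equation}
For $P=\{(k,l)\in[-R,R]^{2n}:k_j\le l_j,\ 1\le j\le n\}$ the norm is $\gtrsim_n(\log R)^{\lfloor n/2\rfloor}$. Hence \eqref{upper} is sharp for every even $n$.
\end{theorem}

\subsection{Necessary condition}
Given a ridge with normals $\nu,\nu'$, define $V_i:\rr^2\to\rn$ by $V_i(s,t):=s\nu_i+t\nu_i'$. Let
\[
\QQ:=\Big\{\sum_{i=1}^mV_i^TQ_iV_i:\ Q_i\text{ real symmetric }n\times n\text{ matrices},\ \sum_{i=1}^mQ_iV_i=0\Big\}.
\]
This is a linear space of symmetric $2\times2$ matrices. We call the ridge \emph{resonant} if some $q\in\QQ$ satisfies
\begin{equation}\label{res}
q_{12}\ne0\qquad\text{and}\qquad q_{11}q_{22}=0 .
\end{equation}

\begin{proposition}\label{nec}
If a polyhedron $P$ has a resonant ridge, then $\chi_P$ belongs to no class $\MM$.
\end{proposition}

The proof tests the operator on quadratic phases. This idea goes back to Fefferman \cite{Fe2} and is also the one used in \cite{MPTT,Mu}. The next proposition identifies the ridges to which it applies.

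\begin{proposition}\label{alg}
Consider a ridge of $P$ with normals $\nu,\nu'$.
\begin{enumerate}
\item If $V_1$, $V_2$, and $V_1-V_2$ are injective, and the first two blocks of $\nu,\nu'$ are not of the form \eqref{split}, then the ridge is resonant.
\item If the ridge is neither coordinate nor disjoint, then the corresponding ridge of $\wt P$ is resonant.
\item If $n\ge2$ or $m\ge4$, then the corresponding ridge of $\rho P$ is resonant for almost every $\rho\in SO(mn)$.
\end{enumerate}
\end{proposition}

The normals of the hyperplanes containing a ridge are the nonzero vectors $s\nu+t\nu'$. So for $m=2$ a ridge fails to be flat exactly when $V_1$, $V_2$, and $V_1-V_2$ are injective. The two propositions therefore give (i)$\Rightarrow$(iii) in Theorem \ref{main1}, the necessity of (b) in Theorem \ref{main2}, and Theorem \ref{main3}. The necessity of (a) follows from Lemma \ref{inv}(2) below.

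\subsection{Sufficiency condition}
Faces of codimension three and higher impose no further condition.

\begin{proposition}\label{suf}
Let $1<p_1,\dots,p_m<\infty$, and suppose that $\chi_H\in\MM$ for every half-space $H$ that defines a facet of the polyhedron $P$. If every ridge of $P$ is coordinate or disjoint, then $\chi_P\in\MM$. When $p>1$, it is enough that every ridge be flat or disjoint.
\end{proposition}

Together with Lemma \ref{half} below, this gives (iii)$\Rightarrow$(ii) in Theorem \ref{main1}. The polyhedron $\wt P$ has the same face structure as $P$, and coordinate and disjoint ridges of $P$ correspond to ridges of the same kind. Applying the proposition and the lemma to $\wt P$ therefore completes the proof of Theorem \ref{main2}.\\

\noindent{\bf Remark.} Several questions are not settled here. We do not decide the case of split ridges. The simplest instance is the tensor product of two bilinear Hilbert transforms with different slopes. We prove no new bound for a single half-space, so in general condition (a) remains the simplex Hilbert transform problem. Theorem \ref{main3} omits $(m,n)=(3,1)$, and for odd $n$ the two bounds in Theorem \ref{main4} differ by a factor $(\log R)^{1/2}$. Theorem \ref{A} is used only in Lemma \ref{half}.\\

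\noindent{\bf Organization.} Section \ref{prelim} collects the auxiliary lemmas. Propositions \ref{nec}--\ref{suf} are proved in Sections \ref{pnec}--\ref{psuf}, and Theorem \ref{main4} in Section \ref{pleb}. Three key lemmas are proved in Section \ref{keys}.\\

\noindent{\bf Notation.} We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the functions and of the large parameters. We set $e(t):=e^{2\pi it}$ and $\TT:=\rr/\zz$. For a Schwartz function $\varphi$ on $\rr^2$ we put
\[
\mathcal I(\varphi):=\int_{-\infty}^0\int_{-\infty}^0\wh\varphi(u,v)\,du\,dv .
\]

\section{Preliminaries}\label{prelim}

We begin with standard invariance properties.

\begin{lemma}\label{inv}
\begin{enumerate}
\item If uniformly bounded symbols $\sigma_k$ satisfy \eqref{bound} with a common constant and $\sigma_k\to\sigma$ almost everywhere, then $\sigma\in\MM$.
\item If $P$ is a polyhedron with $\chi_P\in\MM$, and $W$ is the tangent cone of $P$ at one of its points, then $\chi_W\in\MM$.
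\item Let $1<p_1,\dots,p_m<\infty$ and $\sigma\in\MM$. Then $\sigma\chi_H\in\MM$ for every half-space $H$ with boundary $v\cdot\xi_i=c$. If $p>1$, the same holds for the boundary $v\cdot(\xi_1+\dots+\xi_m)=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from dominated convergence and Fatou's lemma.

Modulating and dilating the functions shows that $\sigma(\vec\xi_0+\delta\,\cdot)$ satisfies \eqref{bound} with the same constant as $\sigma$. Letting $\delta\to0$ gives (2).

For (3), a function $f\in L^{p_i}$ with $\wh f\in L^1$ is a limit of Schwartz functions in the norm $\Vert f\Vert_{L^{p_i}}+\Vert\wh f\Vert_{L^1}$. Hence \eqref{bound} extends to such functions. Multiplying $\sigma$ by $\chi_H$ amounts to applying a linear half-space multiplier to $f_i$ or to the output, and the theorem of M. Riesz applies.
\end{proof}

\begin{lemma}\label{prod}
Let $p_1,\dots,p_m<\infty$. If $\sigma_1,\dots,\sigma_d\in\MM$ depend on pairwise disjoint sets of the variables $\xi_1,\dots,\xi_m$, then $\sigma_1\cdots\sigma_d\in\MM$.
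\end{lemma}

\begin{proof}
Let $\sigma_j$ depend on the variables indexed by the nonempty set $S_j$, and put $1/r_j:=\sum_{i\in S_j}1/p_i$. Then $T_{\sigma_j}(f_1,\dots,f_m)=G_j\prod_{i\notin S_j}f_i$, where $G_j$ is bounded and depends only on the $f_i$ with $i\in S_j$. For $i\notin S_j$, let $f_i$ tend to $|G_j|^{r_j/p_i}\chi_B$ in $L^{p_i}$, where $B$ is a ball. Letting $B$ increase to $\rn$, we obtain
\[
\Vert G_j\Vert_{L^{r_j}}\lesssim\prod_{i\in S_j}\Vert f_i\Vert_{L^{p_i}} .
\]
The operator with symbol $\sigma_1\cdots\sigma_d$ is the product of $G_1,\dots,G_d$ and the remaining $f_i$. H\"older's inequality finishes the proof.
\end{proof}

The next lemma is the usual transference of Theorem \ref{A}.

\begin{lemma}\label{half}
Let $1<p_1,\dots,p_m,p<\infty$. If a half-space $H$ involves at most two of the variables $\xi_i$, then $\chi_H\in\MM$.
\end{lemma}

\begin{proof}
By H\"older's inequality and a translation we may assume that $m=2$ and $H=\{a\cdot\xi_1+b\cdot\xi_2\le0\}$. Set
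\[
U(x):=\int_{\epsilon<|t|<L}f(x+ta)g(x+tb)\frac{dt}{t}.
\]
Fix $x$ and apply Theorem \ref{A} to the functions $f(x+ua+vb)$ and $g(x+ua+vb)$ of $(u,v)$, restricted to $[-R-L,R+L]^2$. On $[-R,R]^2$ the output equals $U(x+ua+vb)$. Taking $p$th powers, integrating in $x$, and using H\"older's inequality, we find
\[
R^2\Vert U\Vert_{L^p}^p\lesssim(R+L)^2\Vert f\Vert_{L^{p_1}}^p\Vert g\Vert_{L^{p_2}}^p .
\]
Let $R\to\infty$. The symbols of these operators are uniformly bounded and converge to $\pi i\operatorname{sgn}(a\cdot\xi_1+b\cdot\xi_2)$ as $\epsilon\to0$ and $L\to\infty$. Now use Lemma \ref{inv}(1).
\end{proof}

The remaining three lemmas are proved in Section \ref{keys}. The first is the source of all our lower bounds.

\begin{lemma}\label{osc}
Let $c\in\rr$. Put $\theta=1$ if $c=0$ and $\theta=1/2$ otherwise. Then, uniformly for $\Lambda\ge2$ and for $g$ in a bounded subset of the Schwartz space on $\rr^2$,
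\[
\mathcal I\big(e^{\pi i\Lambda(cs^2+2st)}g(s,t)\big)=\frac{\theta}{2\pi i}\,g(0,0)\log\Lambda+O(1).
\]
\end{lemma}

In the other two, $P$ is a polyhedron with facets $F_1,\dots,F_N$, and $h_j$ is the characteristic function of the open half-space beyond $F_j$. We use the following local form of the inclusion--exclusion formula of Naiman and Wynn \cite{NW}.

\begin{lemma}\label{euler}
Let $C$ be a convex set that meets $P$. Let $\mathcal J$ consist of the empty set and all $J\subset\{1,\dots,N\}$ for which $C\cap\bigcap_{j\in J}F_j\ne\emptyset$. Then
\[
\chi_P=\sum_{J\in\mathcal J}(-1)^{|J|}\prod_{j\in J}h_j\qquad\text{on }C .
\]
\end{lemma}

\begin{lemma}\label{right}
Let $y\in P$, and suppose that the two normals of each ridge through $y$ are orthogonal. Then any two facets through $y$ meet in a ridge.
\end{lemma}

This is a classical fact about acute-angled polyhedra. We include the short proof.

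\section{Proof of Proposition \ref{nec}}\label{pnec}

Assume that $\chi_P\in\MM$. Take $\nu,\nu'$ to be the outer normals of a resonant ridge. Lemma \ref{inv}(2), applied at a point of its relative interior, gives $\chi_W\in\MM$ for
\[
W:=\{\vec\xi:\nu\cdot\vec\xi\le0,\ \nu'\cdot\vec\xi\le0\}.
\]
Choose $Q_1,\dots,Q_m$ that produce a matrix $q$ as in \eqref{res}. After exchanging the two facets if necessary, and multiplying all $Q_i$ by a real constant, we have
\begin{equation}\label{Qs}
\sum_iQ_iV_i=0,\qquad\sum_iQ_iV_i\tau\cdot V_i\tau=cs^2+2st,\qquad\tau=(s,t).
\end{equation}

For Schwartz functions $f_i$ put $\varphi_x(\tau):=\prod_if_i(x+V_i\tau)$. This is a Schwartz function of $\tau$, because $\nu$ and $\nu'$ are linearly independent. Fourier inversion gives
\[
\varphi_x(s,t)=\int e\big(s\,\nu\cdot\vec\xi+t\,\nu'\cdot\vec\xi\,\big)\prod_i\wh{f_i}(\xi_i)e(x\cdot\xi_i)\,d\vec\xi .
\]
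Thus $\wh{\varphi_x}$ is the density of the image of the measure $\prod_i\wh{f_i}(\xi_i)e(x\cdot\xi_i)\,d\vec\xi$ under the map $\vec\xi\mapsto(\nu\cdot\vec\xi,\nu'\cdot\vec\xi\,)$. It follows that
\[
T_{\chi_W}(f_1,\dots,f_m)(x)=\mathcal I(\varphi_x).
\]

Now take $f_j(x):=\exp(\pi i\Lambda\,Q_jx\cdot x-\pi|x|^2)$ for $1\le j\le m$. The $L^{p_j}$ norms of these functions do not depend on $\Lambda$. By \eqref{Qs}, the terms of the phase that involve both $x$ and $\tau$ cancel, and
\[
\varphi_x(\tau)=e^{\pi i\Lambda\sum_jQ_jx\cdot x}\,e^{\pi i\Lambda(cs^2+2st)}\,g_x(\tau),\qquad g_x(\tau):=e^{-\pi\sum_j|x+V_j\tau|^2}.
\]
For $|x|\le1$ the functions $g_x$ form a bounded subset of the Schwartz space, and $g_x(0)\ge e^{-\pi m}$. By Lemma \ref{osc},
\[
|T_{\chi_W}(f_1,\dots,f_m)(x)|\gtrsim\log\Lambda,\qquad|x|\le1,
\]
for all large $\Lambda$. This contradicts $\chi_W\in\MM$.

\section{Proof of Proposition \ref{alg}}\label{palg}

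We first observe that
\begin{equation}\label{crit}
\text{a ridge is resonant if $\dim\QQ\ge2$ and $\QQ$ contains a nondiagonal matrix.}
\end{equation}
Indeed, $\QQ$ then contains a plane $\{aq_{11}+bq_{12}+cq_{22}=0\}$ with $(a,c)\ne(0,0)$. If $a\ne0$, this plane contains the matrix with $q_{11}=-b/a$, $q_{12}=1$, and $q_{22}=0$. The case $c\ne0$ is symmetric.

\subsection{Proof of (1)}
Let $V:\rr^2\to\rn$ have a left inverse $L$, and let $X:\rr^2\to\rn$ be such that $V^TX$ is symmetric. Then
\[
Q:=XL+L^TX^T-L^TV^TXL
\]
is symmetric and satisfies $QV=X$.

Let $\mathcal X$ be the space of all $X$ for which both $V_1^TX$ and $V_2^TX$ are symmetric. If $x,x'$ are the columns of $X$, these conditions read
\begin{equation}\label{sym}
\nu_1\cdot x'-\nu_1'\cdot x=0,\qquad\nu_2\cdot x'-\nu_2'\cdot x=0 .
\end{equation}
For $X\in\mathcal X$ choose symmetric $Q_1,Q_2$ with $Q_1V_1=X$ and $Q_2V_2=-X$, and put $Q_i=0$ for $i>2$. This shows that $(V_1-V_2)^TX\in\QQ$.

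The map $X\mapsto(V_1-V_2)^TX$ is onto the space of all $2\times2$ matrices, since $V_1-V_2$ is injective. The space $\mathcal X$ has codimension at most one in the preimage of the symmetric matrices. Hence $\dim\QQ\ge2$.

Suppose that the ridge is not resonant. By \eqref{crit}, the off-diagonal entry $(\nu_1-\nu_2)\cdot x'$ vanishes on $\mathcal X$. It is therefore a linear combination of the two functionals in \eqref{sym}, say with coefficients $\lambda$ and $\mu$. This means that
\begin{equation}\label{lm}
\lambda\nu_1'+\mu\nu_2'=0,\qquad(\lambda-1)\nu_1+(\mu+1)\nu_2=0 .
\end{equation}
Since $V_1-V_2$ is injective, we have $\nu_1\ne\nu_2$ and $\nu_1'\ne\nu_2'$. So $(\lambda,\mu)$ is neither $(0,0)$ nor $(1,-1)$, and both relations in \eqref{lm} are nontrivial.

The injectivity assumptions now give $\nu_2=\alpha\nu_1$ and $\nu_2'=\beta\nu_1'$, with $\nu_1,\nu_1'$ independent and $\alpha,\beta\notin\{0,1\}$. Then \eqref{lm} becomes $\lambda+\mu\beta=0$ and $\lambda+\mu\alpha=1-\alpha$, so $\alpha\ne\beta$. This is the excluded form \eqref{split}.

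\subsection{Proof of (2)}
For $\wt P$ the map $V_i$ is replaced by $\iota_iV_i$, where $\iota_i:\rn\to\rr^{mn}$ is the inclusion of the $i$th block. Let $\QQ$ be the space attached to these maps, and let $E_i:=V_i^T(\rn)\subset\rr^2$.

The ridge is not coordinate, so for each $i$ the maps $V_j$, $j\ne i$, have no common null vector other than $0$. Equivalently,
\begin{equation}\label{span}
\sum_{j\ne i}E_j=\rr^2\qquad\text{for every }i .
\end{equation}

We claim that $ww^T\in\QQ$ for every $w\in\bigcup_iE_i$. Let $w\in E_i$. By \eqref{span} there are $w_j\in E_j$ with $w_i=w$ and $\sum_jw_j=0$. Given nonzero numbers $c_1,\dots,c_m$, choose $z=(z_1,\dots,z_m)\in\rr^{mn}$ with $V_j^Tz_j=c_jw_j$, and set $Q_j:=c_j^{-1}zz^T$. Then
\[
\sum_jQ_j\iota_jV_j=z\sum_jw_j^T=0,\qquad\sum_j(\iota_jV_j)^TQ_j\iota_jV_j=\sum_jc_jw_jw_j^T .
\]
Changing $c_i$ alone and subtracting proves the claim.

The ridge is not disjoint, so some $i$ has $\nu_i\ne0$ and $\nu_i'\ne0$. Then $E_i$ contains a vector $w$ with two nonzero coordinates, and $ww^T$ is not diagonal. By \eqref{span}, some $E_j$ contains a vector $w'$ that is linearly independent of $w$. The matrices $ww^T$ and $w'w'^T$ are independent, and \eqref{crit} applies.

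\subsection{Proof of (3)}
For $n\ge2$ consider the following condition on $(\nu,\nu')$: the maps $V_1$, $V_2$, $V_1-V_2$ are injective, and $\nu_1',\nu_2'$ are linearly independent. It implies resonance by part (1). It holds for $\nu=(\mathbf e_1,\mathbf e_2,0,\dots,0)$ and $\nu'=(\mathbf e_2,-\mathbf e_1,0,\dots,0)$, where $\mathbf e_1,\mathbf e_2$ are standard basis vectors.

For $n=1$ and $m\ge4$ we follow \cite{Mu} and ask that the four vectors
\[
(\nu_i)_i,\qquad(\nu_i')_i,\qquad(\nu_i'^{\,2})_i,\qquad(\nu_i\nu_i')_i
\]
be linearly independent in $\rr^m$. Then some $(Q_i)_i\in\rr^m$ is orthogonal to the first three and not to the fourth, which gives \eqref{res}. This condition holds for $\nu_i=i^3$ and $\nu_i'=i$.

In both cases the condition is the nonvanishing of a polynomial in $(\nu,\nu')$, namely a product of Gram determinants. It depends only on the line spanned by $\nu'$ and the plane spanned by $\nu,\nu'$. The group $SO(mn)$ acts transitively on such pairs of a line and a plane. Hence, for any independent $\nu,\nu'$, the condition holds for $(\rho\nu,\rho\nu')$ for at least one $\rho$. Since $SO(mn)$ is a connected real analytic manifold, it holds for almost every $\rho$.

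\section{Proof of Proposition \ref{suf}}\label{psuf}

For each ridge that is not disjoint, choose a hyperplane that contains it and is of a kind allowed in Lemma \ref{inv}(3). The complement of these hyperplanes is a finite union of open convex cells $C$. Each $\chi_C$ is a product of characteristic functions of half-spaces bounded by the chosen hyperplanes. Therefore
\begin{equation}\label{cell}
\sigma\in\MM\quad\Longrightarrow\quad\sigma\chi_C\in\MM .
\end{equation}
The cells cover $(\rn)^m$ up to a null set, so it suffices to show that $\chi_P\chi_C\in\MM$ for each cell $C$ that meets $P$.

By Lemma \ref{euler},
\[
\chi_P\chi_C=\sum_{J\in\mathcal J}(-1)^{|J|}\chi_C\prod_{j\in J}h_j .
\]
The term with $J=\emptyset$ belongs to $\MM$ by H\"older's inequality and \eqref{cell}.

Fix a nonempty $J\in\mathcal J$ and a point $y\in C\cap\bigcap_{j\in J}F_j$. A ridge through $y$ is contained in none of the chosen hyperplanes, so it is disjoint. In particular its two normals are orthogonal. By Lemma \ref{right}, any two of the facets $F_j$, $j\in J$, meet in a ridge. That ridge contains $y$ and is therefore disjoint.

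Consequently the functions $h_j$, $j\in J$, depend on pairwise disjoint sets of variables. Each of them belongs to $\MM$ by hypothesis. Lemma \ref{prod} and \eqref{cell} complete the proof.

\section{Proof of Theorem \ref{main4}}\label{pleb}

\subsection{The upper bound}
The characteristic function of any half-space is a multiplier on $L^4(\TT^n)$, with an absolute bound, by the theorem of M. Riesz and transference. We may therefore assume that $\wh f$ and $\wh g$ are supported in $[-R,R]^n$. Only the values of the symbol on $B:=\zz^{2n}\cap[-R,R]^{2n}$ then matter.

\medskip
\noindent\emph{Step 1: integer normals.} Let $H$ be a closed half-space. Consider the linear system in the unknowns $(w,c)\in\rr^{2n+1}$ given by
\[
w\cdot z-c\ge1\quad(z\in B\cap H),\qquad w\cdot z-c\le-1\quad(z\in B\setminus H).
\]
It is feasible because $B$ is finite, and its matrix has full column rank. So the solution set has a vertex. By Cramer's rule, a positive integer multiple of this vertex is an integer solution of size $O(R^{2n+1})$.

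Thus on $B$ we have $\chi_P=\prod_{j\le N}b_j$, where $b_j:=\chi_{\{L_j>0\}}$. Here each $L_j$ is an affine function that has integer coefficients of size $O(R^{2n+1})$ and does not vanish on $B$.

\medskip
\noindent\emph{Step 2: reduction to $n$ factors.} We use the relations among Heaviside functions found by Varchenko and Gelfand \cite{VG}. Consider a product $\prod_{j\in J}b_j$ with $|J|>n$. The gradients of the functions $L_j$, $j\in J$, in the variable $l\in\rn$ are linearly dependent. Hence there are a nonempty set $J_0\subset J$ and nonzero numbers $\lambda_j$ such that
\[
\sum_{j\in J_0}\lambda_jL_j(k,l)=L_0(k)
\]
does not depend on $l$. Let
\[
\Pi_\pm:=\prod_{j\in J_0}\chi_{\{\pm\lambda_jL_j>0\}} .
\]
On $B$ each factor equals $b_j$ or $1-b_j$. So each of $\Pi_+$ and $\Pi_-$ equals $\pm\prod_{j\in J_0}b_j$ plus a signed sum of shorter products. Moreover, $\Pi_+=0$ where $L_0\le0$, and $\Pi_-=0$ where $L_0>0$. It follows that $\prod_{j\in J}b_j$ is a signed sum of shorter products, each multiplied by $\chi_{\{L_0(k)\le0\}}$ or $\chi_{\{L_0(k)>0\}}$.

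Iterating, we write $\chi_P$ on $B$ as a signed sum of $O_N(1)$ terms of the form $a(k)\prod_{j\in J}b_j$ with $|J|\le n$. Each $a$ is a product of at most $N$ functions that are constants $0$ or $1$ or characteristic functions of half-spaces. It can be absorbed into $f$. It remains to bound the operator $S$ with symbol $b_1\cdots b_d$, where $d\le n$.

\medskip
\noindent\emph{Step 3: square-root cancellation.} This step is a multiparameter form of the Cauchy--Schwarz argument of Durcik, Kova\v c, and Thiele \cite{DKT}.

There are integer $n\times d$ matrices $V_1,V_2$ and intervals of integers $I_j$, with at most $M=O(R^{2n+2})$ elements each, such that on $B$
\[
b_j(k,l)=\chi_{I_j}\big((V_1^Tk+V_2^Tl)_j\big).
\]
Let $D(\tau):=\prod_{j\le d}\sum_{y\in I_j}e(-y\tau_j)$. Then
\[
S(f,g)(x)=\int_{\TT^d}D(\tau)f(x+V_1\tau)g(x+V_2\tau)\,d\tau .
\]
For $h\in\TT^d$ put $f_h:=f\,\overline{f(\cdot+V_1h)}$ and $g_h:=g\,\overline{g(\cdot+V_2h)}$. Expanding the square and integrating in $x$ gives
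\[
\Vert S(f,g)\Vert_{L^2}^2=\int_{\TT^d}\sum_{k\in\zz^n}\wh{f_h}(k)\wh{g_h}(-k)\int_{\TT^d}D(\tau)\overline{D(\tau+h)}\,e\big(k\cdot(V_1-V_2)\tau\big)\,d\tau\,dh .
\]
The integral in $\tau$ is a product of $d$ sums of the form $\sum_ye(yh_j)$, each taken over a subinterval of $I_j$. For $h\in[-1/2,1/2]^d$ its modulus is at most $\prod_j\min(M,|h_j|^{-1})$. Also,
\[
\sum_k|\wh{f_h}(k)\wh{g_h}(-k)|\le\Vert f_h\Vert_{L^2}\Vert g_h\Vert_{L^2}\le\Vert f\Vert_{L^4}^2\Vert g\Vert_{L^4}^2 .
\]
Integrating in $h$ yields $\Vert S(f,g)\Vert_{L^2}^2\lesssim(\log R)^d\Vert f\Vert_{L^4}^2\Vert g\Vert_{L^4}^2$, which proves \eqref{upper}.

\subsection{The lower bound}
By taking tensor products, with constant functions in the last variable when $n$ is odd, we reduce to $n=2$. We may assume that $R$ is large.

Fix $\phi\in C_c^\infty((-1/8,1/8)^2)$ equal to $1$ near the origin. Let $\Lambda:=\sqrt R$, and let $f$ be the periodic extension of $\phi(x)e(\Lambda x_1x_2)$. Integration by parts gives $|\wh f(k)|\lesssim\min(1,\Lambda^{10}|k|^{-10})$. Hence
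\[
\sum_k|\wh f(k)|\lesssim\Lambda^2,\qquad\sum_{|k|>R}|\wh f(k)|\lesssim\Lambda^{-6}.
\]
Put $\Phi_x(\tau):=f(x+\tau)f(x-\tau)$. Its Fourier coefficient at $y$ is the sum of the terms $\wh f(k)\wh f(l)e((k+l)\cdot x)$ with $k-l=y$. Therefore
\[
S_P(f,f)(x)=\sum_{y_1,y_2\le0}\wh{\Phi_x}(y)+O(1).
\]

For $x$ near the origin and $\tau=(s,t)\in[-1/2,1/2]^2$,
\[
\Phi_x(\tau)=e(2\Lambda x_1x_2)\,e(2\Lambda st)\,\phi(x+\tau)\phi(x-\tau).
\]
We regard the right-hand side as a function on $\rr^2$ supported in $(-1/4,1/4)^2$. Let $w(s):=2\pi is/(e(s)-1)$, which is smooth on $(-1,1)$ with $w(0)=1$. Since $\int_{y-1}^ye(-us)\,du=e(-ys)/w(s)$, we have
\[
\sum_{y_1,y_2\le0}\wh{\Phi_x}(y)=\mathcal I\big(w(s)w(t)\Phi_x(s,t)\big).
\]
Lemma \ref{osc} with $c=0$ now gives $|S_P(f,f)|\gtrsim\log R$ on a fixed neighborhood of the origin. As $\Vert f\Vert_{L^4}\lesssim1$, the proof is complete.

\section{Proofs of the key lemmas}\label{keys}

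\subsection{Proof of Lemma \ref{osc}}
Let $\mathcal F_2g$ be the Fourier transform of $g$ in the second variable, and put
\[
G(s,v):=\int_{-\infty}^v\mathcal F_2g(s,\omega)\,d\omega .
\]
Then $|\nabla G|\lesssim1$ and $|G(s,v)|\lesssim(1+|s|)^{-1}$. For $v>0$ we also have
\begin{equation}\label{G}
|G(s,-v)|+|G(s,v)-g(s,0)|\lesssim1/v .
\end{equation}

Carrying out the integration in the second frequency variable, we see that the quantity to be estimated is $\int_{-\infty}^0\wh\psi$, where $\psi(s):=e^{\pi i\Lambda cs^2}G(s,-\Lambda s)$. This equals
\[
\frac{\psi(0)}2+\frac1{2\pi i}\int_0^\infty e^{\pi i\Lambda cs^2}\big[G(-s,\Lambda s)-G(s,-\Lambda s)\big]\frac{ds}s .
\]
The bracket is $O(\Lambda s)$ for $s\le1/\Lambda$ and $O(1/s)$ for $s\ge1$, so these two ranges contribute $O(1)$. For $1/\Lambda\le s\le1$, estimate \eqref{G} shows that the bracket is $g(0,0)+O(s)+O(1/(\Lambda s))$. The two errors again contribute $O(1)$.

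It remains to note that
\[
\int_{1/\Lambda}^1e^{\pi i\Lambda cs^2}\frac{ds}s=\theta\log\Lambda+O(1).
\]
This is clear for $c=0$. For $c\ne0$, replace the exponential by $1$ when $s\le\Lambda^{-1/2}$, and integrate by parts when $s\ge\Lambda^{-1/2}$.

\subsection{Proof of Lemma \ref{euler}}
On $P\cap C$ both sides equal $1$. Let $x\in C\setminus P$ and $J(x):=\{j:h_j(x)=1\}$. We must show that
\begin{equation}\label{alt}
\sum_{J\in\mathcal J,\ \emptyset\ne J\subset J(x)}(-1)^{|J|-1}=1 .
\end{equation}

Choose a compact convex set $C'\subset C$ that contains $x$, a point of $P\cap C$, and a point of $C\cap\bigcap_{j\in J}F_j$ for each nonempty $J\in\mathcal J$. Let $\pi$ be the central projection from $x$ onto a hyperplane that strictly separates $x$ from $P$. The sets $K:=\pi(P\cap C')$ and $K_j:=\pi(F_j\cap C')$ are compact and convex, and $K\ne\emptyset$.

A ray from $x$ that meets $P$ has a unique first point in $P$. These first points are exactly the points of $\bigcup_{j\in J(x)}F_j$. If the ray meets $P\cap C'$, its first point in $P$ lies in $C'$ by convexity. Consequently
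\[
K=\bigcup_{j\in J(x)}K_j,
\]
and for $\emptyset\ne J\subset J(x)$ the set $\bigcap_{j\in J}K_j$ is nonempty exactly when $J\in\mathcal J$.

The Euler characteristic satisfies the inclusion--exclusion formula on finite unions of compact convex sets, and it equals $1$ on each nonempty compact convex set \cite[Chapter 5]{KR}. Applying it to $K$ gives \eqref{alt}.

\subsection{Proof of Lemma \ref{right}}
The facets and ridges of $P$ through $y$ correspond to those of its tangent cone at $y$. Write this cone, without redundant inequalities, as $\{z:a_j\cdot z\le0\text{ for all }j\}$.

Fix $j$, and let $\mathcal N$ be the set of indices of the facets that share a ridge with the $j$th facet. The $j$th facet is then
\[
\{z:a_j\cdot z=0,\ a_k\cdot z\le0\text{ for }k\in\mathcal N\}.
\]
For $l\notin\mathcal N\cup\{j\}$ the inequality $a_l\cdot z\le0$ holds on this set. By Farkas' lemma,
\[
a_l=\alpha a_j+\sum_{k\in\mathcal N}\beta_ka_k,\qquad\beta_k\ge0 .
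\]
Here $\alpha<0$, since otherwise the $l$th inequality would be redundant. By hypothesis $a_k\cdot a_j=0$ for $k\in\mathcal N$, and so $a_l\cdot a_j<0$. Thus any two distinct normals have nonpositive inner product.

Suppose that $\sum_j\lambda_ja_j=0$, and let
\[
v:=\sum_{\lambda_j>0}\lambda_ja_j=\sum_{\lambda_j<0}|\lambda_j|a_j .
\]
Taking the inner product of the two expressions gives $|v|^2\le0$, so $v=0$. Pairing both expressions with an interior point of the cone shows that every $\lambda_j$ vanishes. The normals are therefore linearly independent, and any two facets of the cone meet in a face of codimension two.

\end{document}
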